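\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\C}{\mathbf C}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}
\newcommand{\ep}{\varepsilon}
\newcommand{\vp}{\varpi}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\begin{document}

\title{Gromov-Witten invariants of flag manifolds, via positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

A presentation of the small quantum cohomology algebra of a flag manifold $G/P$
yields the $3$-point genus zero Gromov-Witten invariants only after the Schubert
classes have been located in it. For $G/B$, Amarzaya and Guest \cite{AG} locate
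them by solving an integrability condition with the help of the quantum Toda
D-module. Mare \cite{Ma} has shown that integrability characterizes the quantum
product even when only the quadratic relation is prescribed.

We show that, for every semisimple $G$, integrability can be replaced by the
condition that multiplication by the Schubert divisors has non-negative
coefficients. For $GL_n\C$ this proves a strong form of a conjecture of Fomin,
Gelfand and Postnikov \cite{FGP}, whose own characterization needs an extra axiom.
Buch and Wang \cite{BW} extended that conjecture to every $G/P$ with $G$ simply
laced. They proved it for Grassmannians, even-dimensional quadrics and some spaces
of small dimension; related results on isotropic Grassmannians are in \cite{LL}
and \cite{Sh}. We prove their conjecture in types $A$ and $D$, and we show that it
is false in types $E_7$ and $E_8$. Type $E_6$ is not completely settled here.

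The results are stated in \S1. In \S2 we treat $G/B$, and obtain as a by-product
a linear recursion which computes the quantum product from the relations. Types
$A$ and $D$ occupy \S3 (maximal $P$) and \S4 (arbitrary $P$). The counterexamples
are in \S5.

\section{Quantum cohomology via positivity}

Let $X=G/P$, with $G$ complex semisimple. The simple roots $\al_j$ and fundamental
weights $\vp_j$ are numbered as in Bourbaki. Call a node $i$ of the Dynkin diagram
\emph{marked} if $s_i\notin W_P$, and write $P=P_k$ if $k$ is the only marked node.
Let $R_X$ be the set of positive roots whose support contains a marked node; it is
stable under $W_P$.

All degrees will be complex degrees. The Schubert class $\si_w\in H=H^*(X;\C)$
depends only on $wW_P$, and has degree
$$\ell_X(w)=\#\{\be\in R_X : w\be<0\}.$$
Its dual for the Poincar\'e pairing $(\ ,\ )$ is $\si_{w_0w}$. Each marked node $i$
gives a class $b_i=\si_{s_i}$ and a variable $q_i$ of degree at least $2$. We put
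$c(d)=\deg q^d$. A root $\al\in R_X$ gives a multi-index $d(\al)$, with
$$d(\al)_i=\pr{\vp_i}{\al^\vee},\qquad c(d(\al))=\sum_{\be\in R_X}\pr{\be}{\al^\vee}.$$
For a class or an operator, ``$\ge0$'' means that all its coefficients in the
Schubert basis are real and non-negative.

Write $QH^*X=(H\otimes\C[q],*)$, and let $\ep:QH^*X\to\C[q]$ take the coefficient
of the point class $\pt$. We use two standard facts (\cite{FP}, \cite{FW}).

\noindent(Q1) We have $\si_u*\si_v\ge0$ and $\ep(\si_u*\si_v)=(\si_u,\si_v)$.

\noindent(Q2) (The quantum Chevalley formula.) We have
$b_i*x=b_ix+\sum_{d\ne0}d_i\,q^d\,\partial_dx$ for $x\in H$, where
$$
b_i\si_w=\sum_{\substack{\al\in R_X\\ \ell_X(ws_\al)=\ell_X(w)+1}}d(\al)_i\,\si_{ws_\al},
\qquad
\partial_d\si_w=\sum_{\substack{\al\in R_X,\ d(\al)=d\\ \ell_X(ws_\al)=\ell_X(w)+1-c(d)}}\si_{ws_\al}.
$$
By (Q1), each $\partial_d$ is self-adjoint.

Following \cite{AG}, a \emph{quantum evaluation map} is an isomorphism of graded
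$\C[q]$-modules $\de:QH^*X\to H\otimes\C[q]$ which induces the identity of $H$ at
$q=0$. It defines a product $x\circ y=\de(\de^{-1}x*\de^{-1}y)$. These are the
candidates for the quantum product when only the relations are known. To give $\de$
is to give the homogeneous basis
$$\tau_w=\de^{-1}\si_w=\si_w+\sum_{d\ne0}q^dA_d\si_w$$
of $QH^*X$, where $A_d:H\to H$ lowers degree by $c(d)$. The structure constants of
$\circ$ are those of this basis. If $\deg\si_w<\deg q_i$ for all $i$, then
$\tau_w=\si_w$; in particular, $1$ and the $b_i$ belong to the basis.

\begin{definition}
We call $\de$ standard if $\tau_w=\si_w$ for all $w$, and positive if all
structure constants of $\circ$ are non-negative. We call $X$ rigid if every
positive quantum evaluation map is standard.
\end{definition}

The conjecture of \cite{FGP} says that $GL_n\C/B$ is rigid. The conjecture of
\cite{BW} says that $G/P$ is rigid whenever $G$ is simply laced.

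Let $\om_i=\sum_dq^d\om_{i,d}$ be the matrix of $b_i\circ$ in the Schubert basis.
For each $d\ne0$ consider the conditions
\begin{align*}
&d_i\,\om_{j,d}=d_j\,\om_{i,d}\quad\text{for all }i,j, \tag{$\mathrm I_d$}\\
&\om_{j,d}\ge0\quad\text{for all }j. \tag{$\mathrm P_d$}
\end{align*}
The integrability condition of \cite{AG} says that $(\mathrm I_d)$ holds for all $d$.

\begin{theorem}\label{full}
Let $X=G/B$, with $G$ any complex semisimple group. Let $\de$ be a quantum
evaluation map such that, for each $d\ne0$, at least one of $(\mathrm I_d)$ and
$(\mathrm P_d)$ holds. Then $\de$ is standard, so $\circ$ is the quantum product.
In particular, $G/B$ is rigid.
\end{theorem}

When $(\mathrm I_d)$ always holds, we recover Theorem 1.3 of \cite{AG} and
Corollary 1.3 of \cite{Ma}. When $(\mathrm P_d)$ always holds, we obtain the
conjecture of \cite{FGP}, in all types, with positivity assumed only for products
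by the $b_i$.

\begin{theorem}\label{AD}
If every simple factor of $G$ has type $A$ or $D$, then $G/P$ is rigid for every
$P$. The Cayley plane $E_6/P_1$ is also rigid.
\end{theorem}

\begin{theorem}\label{counter}
The manifolds $E_7/P_7$ and $E_8/P_1$ are not rigid. Neither are $F_4/P_4$,
$G_2/P_1$, $B_n/P_1$ and $C_n/P_n$ $(n\ge2)$. On each of them some quantum
evaluation map gives a product $\circ\ne *$ whose structure constants are
non-negative integers.
\end{theorem}

The case $B_2/P_1=C_2/P_2$ was found in \cite{BW}. Combining the last two theorems
gives:

\begin{corollary}
Let $G$ be simple and not of type $E_6$. Then all the manifolds $G/P$ are rigid if
and only if $G$ has type $A$ or $D$. \qed
\end{corollary}

\section{The leading term of $\de$, and the case $G/B$}

If $\de$ is not standard, we choose $d\ne0$ minimal in the componentwise order with
$A_d\ne0$, and we write
$$A=A_d,\qquad B_j=\om_{j,d},\qquad c=c(d).$$
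Let $m_d(x,y)$ be the coefficient of $q^d$ in $x*y$.

\begin{lemma}\label{lead}
We have
\begin{equation}\label{B}
B_j=d_j\partial_d+[b_j,A].
\end{equation}
If $\de$ is positive, then for all Schubert classes $x,y$,
\begin{gather}
A(xy)\le m_d(x,y)+(Ax)y+x(Ay),\label{sub}\\
(Ax,y)+(x,Ay)\ge0.\label{sym}
\end{gather}
\end{lemma}

\begin{proof}
Modulo the monomials which do not divide $q^d$, we have $\de^{-1}=1+q^dA$ and
$\de=1-q^dA$. So the coefficient of $q^d$ in $x\circ y$ is
$m_d(x,y)+(Ax)y+x(Ay)-A(xy)$. This gives \eqref{sub}, and also \eqref{B}, as
$Ab_j=0$. Taking the coefficient of $\pt$ gives \eqref{sym}, because $\pt$ occurs
neither in $m_d(x,y)$, by (Q1), nor in the image of $A$.
\end{proof}

For $\al\in R_X$ put $N(\al)=\{\be\in R_X: s_\al\be\notin R_X\}$.

\begin{lemma}\label{edge}
Suppose that $\ell_X(ws_\al)=\ell_X(w)+1-c(d(\al))$. Then $\#N(\al)=c(d(\al))-1$,
and $w\be<0<ws_\al\be$ for every $\be\in N(\al)$.
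\end{lemma}

\begin{proof}
The reflection $s_\al$ permutes $R_X\setminus N(\al)$. These roots therefore
contribute nothing to $\ell_X(w)-\ell_X(ws_\al)$, and nothing to $c(d(\al))$. Each
$\be\in N(\al)$ has $\pr{\be}{\al^\vee}\ge1$, and $\al\in N(\al)$. Hence
$$\ell_X(w)-\ell_X(ws_\al)\le\#N(\al)\le c(d(\al))-1 .$$
By hypothesis equality holds throughout, and this forces the stated signs.
\end{proof}

For the rest of this section $X=G/B$. Classes of degree one are identified with
linear forms on the coroot space, by $b_j\mapsto\vp_j$, and $d$ is identified with
$\sum d_j\al_j^\vee$.

\begin{lemma}\label{span}
Let $\la\ne0$ be a real vector in the coroot space. Let $\Lambda\subset H$ be the
subalgebra generated by the degree one classes which vanish on $\la$. If $b$ has
degree one and $b(\la)\ne0$, then $H=\Lambda+b\Lambda$.
\end{lemma}

\begin{proof}
A positive definite $W$-invariant quadratic form is zero in $H$. Write it in terms
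of $b$ and of linear forms vanishing on $\la$. Evaluation at $\la$ shows that the
coefficient of $b^2$ is nonzero, so $b^2\in\Lambda+b\Lambda$. Since $H$ is generated
in degree one, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{full}]
Suppose that $\de$ is not standard. We show that either condition gives $A=0$.

Assume $(\mathrm I_d)$. Then $B_j=d_jM$ for a single operator $M$. By \eqref{B},
$A$ commutes with every degree one class vanishing on $d$. Thus $A$ is
$\Lambda$-linear, in the notation of Lemma \ref{span} with $\la=d$. As $A1=Ab=0$
for degree reasons, $A=0$.

Now assume $(\mathrm P_d)$. Since $d$ has positive squared length, there is an $i$
with $\pr{\al_i}{d}>0$. Let $V$ be the span of the $\si_w$ with $w\al_i>0$. It is
the cohomology of the base of the $i$-th $\C P^1$-fibration of $G/B$, so it is a
subalgebra containing $b_j$ for all $j\ne i$. If $d=\al^\vee$ for a root $\al$, then
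$\al_i\in N(\al)$; otherwise $\partial_d=0$. By Lemma \ref{edge}, in both cases
$\partial_dV=0$. (This is also an instance of the vanishing theorem of \cite{LL2}.)
So \eqref{B} and its adjoint give
\begin{equation}\label{rec}
A(b_jy)=b_jAy-B_jy,\qquad A^*(b_jy)=b_jA^*y+B_j^*y\qquad(y\in V)
\end{equation}
for every $j$, including $j=i$.

Let $\mathcal M$ be the set of monomials in the $b_j$ in which $b_i$ has exponent at
most one. They are $\ge0$, and they span $H$ by Lemma \ref{span} with
$\la=\al_i^\vee$. Every non-constant monomial in $\mathcal M$ has the form $b_jy$,
where $y$ is a monomial not involving $b_i$. We have $b_j,B_j\ge0$, and $B_j^*\ge0$
because duality permutes the Schubert basis. Starting from $A1=A^*1=0$, induction
with \eqref{rec} gives
$$Ay\le0\quad\text{and}\quad A^*y\ge0\qquad\text{for all }y\in\mathcal M .$$
Hence, for $x,y\in\mathcal M$,
$$0\le(A^*x,y)=(x,Ay)\le0 .$$
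As $\mathcal M$ spans $H$, we conclude that $A=0$.
\end{proof}

The last step, in which a pairing is bounded from both sides, adapts the argument
used in \cite{FGP} for products of quantum elementary polynomials. The monomials in
$\mathcal M$ take the place of those products, and this removes the extra axiom.

Neither $(\mathrm I_d)$ nor $(\mathrm P_d)$ was used in deriving \eqref{rec}. So we
also have an algorithm, which needs no D-module and no integration.

\begin{corollary}
The quantum product of $G/B$ is obtained from any quantum evaluation map by
carrying out the following steps for each $d\neq0$ with $c(d)\le\dim X$, in order of
increasing $c(d)$.

\noindent(1) Compute the matrices $B_j=\om_{j,d}$ from the relations.

\noindent(2) Choose $i$ with $\pr{\al_i}{d}>0$. Compute $A$ on $\mathcal M$, hence
on $H$, from $A1=0$ and the first formula of \eqref{rec}.

\noindent(3) Replace $\de^{-1}$ by $\de^{-1}(1-q^dA)$.
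\end{corollary}

\begin{proof}
Step (3) makes $A_d$ zero, and it changes $A_e$ only for $e\ge d$.
\end{proof}

\noindent{\it Example:} For $GL_3\C$, start as in \cite{AG} with the monomial basis
$1,b_2,b_1,b_2^2,b_2b_1,b_2^2b_1$. For $d=(1,0)$ the recursion gives $A=0$. For
$d=(0,1)$ the relations give $B_1b_1=1$, $B_2b_1=0$ and $B_2b_1^2=-b_1-b_2$. Hence
$A(b_1^2)=-1$, $A(b_1b_2)=0$ and $A(b_1^2b_2)=b_1$. In $H$ we have
$b_2^2=b_1b_2-b_1^2$ and $b_2^2b_1=b_1^2b_2$. The corrected elements are therefore
$b_2^2-q_2$ and $b_2^2b_1-q_2b_1$, as found in \cite{AG}.

\section{Types $A$ and $D$: maximal parabolic subgroups}

For general $P$ the classes $b_i$ do not generate $H$. The next lemma will serve in
place of Lemma \ref{span}.

\begin{lemma}\label{lef}
Let $Y$ be a flag manifold, $h$ the sum of its Schubert divisor classes, and $E$ a
finite-dimensional vector space with a basis. Let $T$ be an endomorphism of
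$H^*Y\otimes E$ which lowers the degree in the first factor by some $k>0$. If
$[h\otimes1,T]\ge0$ in the product basis, then $T=0$.
\end{lemma}

\begin{proof}
By taking matrix entries in $E$ we may assume that $E=\C$. Put $m=\dim Y$ and
$C=[h,T]$. Then
$$\sum_{j=0}^m h^{m-j}Ch^j=[h^{m+1},T]=0 .$$
Every term is $\ge0$, so $h^{m-j}C(h^j)=0$ for each $j$. The class $C(h^j)$ is $\ge0$
and has degree at most $j$, so it is zero. Every Schubert class of degree $j$ occurs
in $h^j$, and therefore $C=0$.

If $p$ is a primitive class of degree $j$, it follows that $h^{m-2j+1}Tp=0$. By the
hard Lefschetz theorem, $h^{m-2j+2k}$ is injective in degree $j-k$. So $Tp=0$. As
$T$ commutes with $h$ and kills the primitive classes, $T=0$.
\end{proof}

In this section and the next, $G$ is simply laced. Two roots $\al,\al'\in R_X$ with
$d(\al)=d(\al')$ are then conjugate under $W_P$ (\cite{ABS}, Lemma 1).

Let $X=G/P_k$, where $G$ is simple of type $A$ or $D$, or let $X=E_6/P_1$. Put
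$h=b_k$ and $\vp=\vp_k$, and index the Schubert classes by the weights $\mu=w\vp$.
Let $\la$ be the minuscule coweight $\vp_1^\vee$ in types $A$ and $D$, and
$\vp_6^\vee$ in type $E_6$. Let $g$ be the shortest element of $W$ with
$g\la=w_0\la$. The \emph{Seidel class} $S=\si_{g\vp}$ satisfies
\begin{equation}\label{seidel}
S*\si_\mu=q^{t(\mu)}\si_{g\mu},\qquad t(\mu)=\pr{\vp-\mu}{\la}.
\end{equation}
This is the non-equivariant case of Theorem 1 of \cite{CMP}; see also \cite{CP}. We
take from \cite{BW} the idea that such a class must permute any positive basis to
which it belongs.

\begin{lemma}\label{shift}
If $\si_\nu$ occurs in $\partial_d\si_\mu$, then $t(\nu)=t(\mu)-d$.
\end{lemma}

\begin{proof}
First we check that $N(\al)$ spans the root space for every $\al\in R_X$. If
$d(\al)=1$ we may assume that $\al=\al_k$. Then $N(\al)$ contains the sum of the
simple roots along any path in the Dynkin diagram starting at $k$, and these sums
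span. Otherwise $G$ has type $D_n$ and $\al=e_a+e_b$, with $a<b\le k\le n-2$, in the
usual coordinates. Then $N(\al)$ contains $e_a-e_n$ and all $e_a+e_j$ with $j\ne a$,
and these span.

Now write $\mu=w\vp$ and $\nu=ws_\al\vp=\mu-d\,w\al$, with $\al$ as in (Q2). Then
$t(\nu)-t(\mu)=d\pr{w\al}{\la}$. By Lemma \ref{edge}, $w\al<0$, so $\pr{w\al}{\la}$
is $0$ or $-1$. Suppose it is $0$. For $\be\in N(\al)$, the negative root $w\be$ and
the positive root $ws_\al\be$ then have the same pairing with $\la$. This pairing
must be zero. So $\la$ is orthogonal to the spanning set $wN(\al)$, which is
impossible.
\end{proof}

\begin{proposition}\label{perm}
If $\de$ is positive and $\tau_{g\vp}=S$, then $\de$ is standard.
\end{proposition}

\begin{proof}
The matrix of $S*$ in the basis $\{\tau_\mu\}$ is non-negative, and its entries are
homogeneous in $q$. Some power of it is a power of $q$ times the identity. So its
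inverse is also non-negative, and it has exactly one nonzero entry in each row and
column:
$$S*\tau_\mu=a_\mu q^{e(\mu)}\tau_{f(\mu)},\qquad a_\mu>0,$$
for a permutation $f$. Compare coefficients of $\si_{g\mu}$. On the left we get
$q^{t(\mu)}$. On the right we get $a_\mu q^{e(\mu)}$ if $f(\mu)=g\mu$, and a multiple
of $q^{e(\mu)+1}$ otherwise. Thus $e(\mu)\le t(\mu)$, with equality only if
$f(\mu)=g\mu$ and $a_\mu=1$. Computing the determinant of $S*$ in both bases gives
$\sum e(\mu)=\sum t(\mu)$. Hence \eqref{seidel} holds with $\tau$ in place of $\si$.

Suppose that $\de$ is not standard, and take $d$ and $A$ as in \S2. Let $\si_\nu$
occur in $\partial_d\si_\mu$. Multiply $h*\tau_\mu$ by $S$ and use Lemma \ref{shift}.
We find that the coefficient of $q^d\tau_\nu$ in $h*\tau_\mu$ is the coefficient of
$\tau_{g\nu}$ in $h*\tau_{g\mu}$. The latter is a structure constant of the cup
product. The same holds for the basis $\{\si_\mu\}$. So the non-negative matrix
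$B_k=d\,\partial_d+[h,A]$ agrees with $d\,\partial_d$ wherever $\partial_d$ has a
nonzero entry. Hence $[h,A]\ge0$, and Lemma \ref{lef} gives the contradiction $A=0$.
\end{proof}

\begin{proposition}\label{max}
The manifolds $A_n/P_k$, $D_n/P_k$ and $E_6/P_1$ are rigid.
\end{proposition}

\begin{proof}
Let $\de$ be positive. We must show that $\tau_{g\vp}=S$. This is automatic when
$\deg S<\deg q$. The pair $(\deg S,\deg q)$ is $(n+1-k,n+1)$ for $A_n/P_k$,
$(n-1,2n-2)$ for $D_n/P_{n-1}$ and $D_n/P_n$, and $(8,12)$ for $E_6/P_1$.

There remains $D_n/P_k$ with $k\le n-2$. Here $\vp=e_1+\dots+e_k$, the element $g$
changes the signs of $e_1$ and $e_n$, and $t(\mu)=1-\pr{\mu}{e_1}\in\{0,1,2\}$. Thus
$S*S=q^2$ and $\deg S=\deg q$. For $\si_\mu$ of this degree write
$\tau_\mu=\si_\mu+a_\mu q$, and put $a=a_{g\vp}$.

We claim that $a_\mu\ge0$ whenever $t(\mu)\ge1$. If $t(\mu)=1$, then
$$\tau_{g\vp}*\tau_\mu=q(\si_{g\mu}+a_\mu S+a\si_\mu)+aa_\mu q^2,$$
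and the coefficient of $q\tau_{g\vp}$ here is $a_\mu$. If $t(\mu)=2$, then
$\si_\mu=S*\si_{g\mu}$, so $\si_\mu=S$ by degree. The coefficient of $q\tau_{g\vp}$ in
$\tau_{g\vp}*\tau_{g\vp}$ is $2a$. This proves the claim.

For an inequality in the other direction we use the usual description of degree one
invariants (see \cite{LM}). The lines in $X$ form a flag manifold $G/Q$, whose marked
nodes are the neighbours of $k$. The lines meeting a Schubert variety of class
$\si_u\ne1$, with $u$ minimal in its coset, have class $\si_{us_k}$. The lines through
the base point form $Y=P/(P\cap Q)$. As $\be$ runs through the roots with
$d(\be)=1$, the classes $\si_{\vp-\be}$ give in this way each Schubert class of $Y$
exactly once. Hence the coefficient of $q\cdot1$ in $\si_{\vp-\be}*\si_{\vp-\be'}$ is
$1$ if the two classes of $Y$ are dual, and $0$ otherwise.

Let $x=\si_{\vp-e_1+e_n}$ and $x'=\si_{\vp-e_1-e_n}$, so that $S*x=qx'$ and
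$S*x'=qx$. Let $y$ be the class which is dual to $x'$ on $Y$. Then $x*y$ and $x'*y$
have the degree of $q$. The term $q$ occurs in $x'*y$ but not in $x*y$, so
$x*y=\sum n_\mu\si_\mu$ with $n_\mu\ge0$. From $q\,x*y=S*x'*y$ we see that
$n_{g\vp}>0$. As $S*x*y$ is divisible by $q$, only weights with $t(\mu)\ge1$ occur.
Finally, $x$ and $y$ have degree less than $\deg q$, so they belong to the basis
$\{\tau_\mu\}$, and
$$x*y=\sum n_\mu\tau_\mu-\Big(\sum n_\mu a_\mu\Big)q .$$
Positivity and the claim give $a=0$.
\end{proof}

\section{Types $A$ and $D$: reduction to the fibres}

Now let every simple factor of $G$ have type $A$ or $D$, and let $X=G/P$ have at
least two marked nodes. Removing the mark from a node $i$ gives a fibration
$X\to X'=G/P'$. Its fibre $F=P'/P$ is rigid, by Proposition \ref{max}. Put
$\Phi_i=R_X\setminus R_{X'}$ and $m=\dim X'$.

A minimal coset representative factors as $w=uv$, where $u$ indexes a Schubert class
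of $X'$ and $v\in W_{P'}$ indexes one of $F$. We call $\ell(u)$ the \emph{base degree}
of $\si_w$. We call $\ell(v)=\#\{\be\in\Phi_i:w\be<0\}$ its \emph{fibre degree}. Dual
classes have base degrees adding up to $m$.

Let $J^k$ be the span of the classes of base degree at least $k$. This is the
Leray-Hirsch filtration of $H$ (compare \cite{LL1}). Its associated graded algebra is
$H^*X'\otimes H^*F$, with $\si_{uv}$ corresponding to $\si_u\otimes\si_v$. We use this
correspondence to identify the two vector spaces. Any operator on $H$ can then be
written $T=\sum T^{(k)}$, where $T^{(k)}$ raises base degree by $k$. The lowest
component of $D=\sum_{j\ne i}b_j$ is $D^{(1)}=h_{X'}\otimes1$, and that of $b_i$ is
$b_i^{(0)}=1\otimes h_F$, with $h_{X'},h_F$ as in Lemma \ref{lef}.

\begin{lemma}\label{pure}
Suppose that $d=d(\al)$ has at least two nonzero entries. Then $i$ can be chosen so
that $\partial_d=\partial_d^{(-p)}$ for some $p$ with $1\le p\le c(d)-2$.
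\end{lemma}

\begin{proof}
It suffices to find $i$ such that the numbers $\pr{\be}{\al^\vee}$, for $\be\in\Phi_i$,
are all non-negative and not all zero. Indeed, let $s\ge1$ of them be positive. The
property and the number $s$ are unchanged when $\al$ is moved by $W_P$, so they are
shared by all roots of degree $d$. The $s$ roots with positive pairing lie in
$N(\al)\setminus\{\al\}$, because the support of $\al$ contains a marked node other
than $i$. The other roots of $\Phi_i$ are fixed by $s_\al$. By Lemma \ref{edge},
$\partial_d$ lowers fibre degree by exactly $s$. Its proof also gives
$s\le\#N(\al)-1\le c(d)-2$. So we can take $p=c(d)-1-s$.

To find $i$ we may assume that $G$ has type $A_{n-1}$ or $D_n$. In type $D_n$ we use
the diagram symmetry to arrange that $n-1$ is marked only if $n$ is. Let the marked
nodes be $n_1<\dots<n_r$. Put $n_0=0$ and $I_l=\{n_{l-1}+1,\dots,n_l\}$. For $l<r$,
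$$\Phi_{n_l}=\{e_x-e_y: x\in I_l,\ y\in I_{l+1}\}.$$
Write $\al=e_a\pm e_b$ with $a<b$. By hypothesis $a\in I_l$ for some $l<r$, and if
the sign is minus then $b>n_{l+1}$. So $i=n_l$ works, unless $\al=e_a+e_b$ with
$b\in I_{l+1}$.

In that case take $i=n_{l+1}$. This clearly works if $l+1<r$. If $l+1=r$, the nodes
$n-1$ and $n$ are not both marked, for otherwise $\al=e_a+e_n$ would have only one
marked node in its support. Then $\Phi_i$ consists of the roots $e_y+e_{y'}$ and
$e_y\pm e_z$, with $y\ne y'$ in $I_r$ and $z>n_r$. Their pairings with $\al^\vee$ are
$0$ or $1$, and $1$ occurs.
\end{proof}

\begin{proof}[Proof of Theorem \ref{AD}]
By Proposition \ref{max} we may take $X$ as above. Suppose that $\de$ is positive and
not standard, and take $d,c,A,B_j$ as in \S2. If $\partial_d=0$, then
$[\sum b_j,A]\ge0$, which contradicts Lemma \ref{lef}. So $d=d(\al)$ for some root
$\al$.

If $d$ has at least two nonzero entries, choose $i$ and $p$ as in Lemma \ref{pure}.
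Otherwise let $d_i$ be its only nonzero entry, and put $p=0$. In the latter case every
root of degree $d$ lies in $\Phi_i$. So $\partial_d=\partial_d^{(-p)}$ in both cases.

Let $k$ be the least integer with $A^{(k)}\ne0$. The operator $A^{(k)}$ lowers fibre
degree by $c+k$. By \eqref{B},
\begin{align*}
0\le\sum_{j\ne i}B_j^{(k+1)}&=\Big(\sum_{j\ne i}d_j\Big)\partial_d^{(k+1)}+[h_{X'}\otimes1,A^{(k)}],\\
0\le B_i^{(k)}&=d_i\,\partial_d^{(k)}+[1\otimes h_F,A^{(k)}].
\end{align*}
Lemma \ref{lef}, applied to $X'$ and to $F$, therefore rules out two situations:

\noindent(a) $k<0$, and either $k+1\ne-p$ or $d_j=0$ for all $j\neq i$;

\noindent(b) $k>-c$ and $k\ne-p$.

If $1\le p\le c-2$, then (a) covers $k=-p$ and $k\le-c$, and (b) covers every other
$k$. Hence $d_i$ is the only nonzero entry of $d$, and then (a) and (b) leave only
$k=0$. Thus $A$ preserves the filtration, and it remains to show that $A^{(0)}=0$.

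Let $R$ be the quotient of $QH^*X$ by the $q_j$ with $j\ne i$. The curves which
contribute to $R$ lie in fibres. So multiplication in $R$ by a class from $X'$ is the
cup product, and restriction to a fibre is an algebra homomorphism $\rho:R\to QH^*F$.
The kernel of $\rho$ is $J^1\otimes\C[q_i]$, and this is also the annihilator of $D^m$.

Let $\si_w\in J^1$. It occurs in $D\si_{w'}$ for some $w'$, so $\tau_w$ occurs in the
non-negative expansion of $D*\tau_{w'}$. In $R$ we have $D^m*(D*\tau_{w'})=0$, and
positivity allows no cancellation. Hence $D^m*\tau_w=0$, that is, $\rho(\tau_w)=0$.
It follows that the elements $\rho(\tau_v)$, for $v\in W_{P'}$, define a positive
quantum evaluation map for $F$. Since $F$ is rigid, $\rho(\tau_v)=\si_v$. In other
words, $A\si_v\in J^1$.

Apply \eqref{sub} to $x=\si_u$ and $y=\si_v$, modulo $J^{\ell(u)+1}$. We have
$m_d(\si_u,\si_v)=0$ and $\si_uA\si_v\in J^{\ell(u)+1}$. Also $A\si_u=0$, because it
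lies in $J^{\ell(u)}$ and has degree less than $\ell(u)$. We obtain
$A^{(0)}\si_{uv}\le0$, so $A^{(0)}\le0$.

Finally, apply \eqref{sym} to Schubert classes $x,y$ whose base degrees add up to $m$.
It reads $(A^{(0)}x,y)+(x,A^{(0)}y)\ge0$. Both terms are $\le0$, so both vanish. Every
matrix entry of $A^{(0)}$ is such a term, and hence $A^{(0)}=0$.
\end{proof}

\section{Examples: $E_7$, $E_8$ and the non-simply laced groups}

Let $X=G/P_k$ be one of the manifolds of Theorem \ref{counter}, with $B_2/P_1$
regarded as $C_2/P_2$. We use the notation $h,\vp,\si_\mu$ of \S3. In all these cases
$w_0=-1$. So $\si_{-\mu}$ is dual to $\si_\mu$, and $\si_{-\vp}=\pt$.

Let $\theta$ be the highest root. Write $\theta^\vee=\sum a_j\al_j^\vee$, and put
$a=a_k$ and $\xi=\si_{s_\theta\vp}$. Lam and Shimozono (\cite{LS}, \S11) proved that
\begin{equation}\label{ls}
\xi*\si_\mu=q^a\sum_{j:\,\pr{\mu}{\al_j^\vee}<0}a_j\,\si_{s_j\mu}
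\ +\ q^{a-\pr{\mu}{\theta^\vee}}\si_{s_\theta\mu},
\end{equation}
where the last term is present only if $\pr{\mu}{\theta^\vee}>0$. In all our cases
$\al_k$ is orthogonal to $\theta$. Taking $\si_\mu=h=\si_{\vp-\al_k}$, we get
\begin{equation}\label{kappa}
h*\xi=a\,q^a+\si_\kappa,\qquad\text{where }\kappa=s_\theta(\vp-\al_k).
\end{equation}

\begin{proposition}\label{diag}
For every $\mu\ne\pm\vp$, the term $q^a\si_{-\kappa}$ occurs in $\si_\mu*\si_{-\mu}$.
\end{proposition}

\begin{proof}
By (Q1), the coefficient in question is that of $q^a$ in
$\ep(\si_\kappa*\si_\mu*\si_{-\mu})$. This is the coefficient of $q^a\si_\mu$ in
$\si_\kappa*\si_\mu$. By \eqref{kappa}, we must show that the coefficient of
$q^a\si_\mu$ in $h*\xi*\si_\mu$ exceeds $a$.

We multiply \eqref{ls} by $h$, using (Q2). If $\pr{\mu}{\al_j^\vee}<0$, then
$h*\si_{s_j\mu}$ contains $|\pr{\mu}{\al_j^\vee}|\,\si_\mu$. If
$l=\pr{\mu}{\theta^\vee}>0$, then $h*\si_{s_\theta\mu}$ contains $l\,q^l\si_\mu$; here
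the length condition of (Q2) follows from the homogeneity of \eqref{ls} and
\eqref{kappa}.

Write $\mu=\mu_+-\mu_-$, where $\mu_+$ and $\mu_-$ are dominant and involve disjoint
sets of fundamental weights. The coefficient of $q^a\si_\mu$ in $h*\xi*\si_\mu$ is
then at least
$$\pr{\mu_-}{\theta^\vee}+\max\big(\pr{\mu}{\theta^\vee},0\big)
=\max\big(\pr{\mu_+}{\theta^\vee},\pr{\mu_-}{\theta^\vee}\big).$$
If this number is at most $a$, both $\mu_+$ and $\mu_-$ appear in the following table.
$$
\begin{array}{l|c|l}
X&a&\text{dominant }\nu\text{ with }\pr{\nu}{\theta^\vee}\le a\\ \hline
E_7/P_7,\ F_4/P_4,\ G_2/P_1&1&0,\ \vp\\
E_8/P_1&2&0,\ \vp_1,\ \vp_8\\
B_n/P_1\ (n\ge3)&1&0,\ \vp_1,\ \vp_n\\
C_n/P_n&1&0,\ \vp_1,\dots,\vp_n
\end{array}
$$
In each row, the only differences of two listed weights which lie in $W\vp$ are
$\pm\vp$. For $E_8$, the squared lengths of $\vp_1$, $\vp_8$ and $\vp_1-\vp_8$ are
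$4$, $2$ and $2$. For $B_n$, the weights $\vp_n$ and $\vp_1-\vp_n$ have non-integral
coordinates. For $C_n$, the weight $\vp_i-\vp_j$ has $|i-j|$ nonzero coordinates,
where $\vp_0=0$. Hence $\mu=\pm\vp$, contrary to hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
For $0\le\eta\le1$ define
$$\tau_{-\vp}=\pt+\eta\,q^a\si_{-\kappa},\qquad\tau_\mu=\si_\mu\quad(\mu\ne-\vp).$$
These elements are homogeneous, because $\deg\si_\kappa=\deg q^a$.

Suppose that neither $\si_\mu$ nor $\si_\nu$ is $1$. By (Q1), $\pt$ occurs in
$\si_\mu*\si_\nu$ only when $\nu=-\mu$, and then its coefficient is $1$. In that case
$\mu\ne\pm\vp$, so $q^a\si_{-\kappa}$ also occurs, with coefficient at least $1$.
Thus $\si_\mu*\si_\nu$ is always a non-negative combination of the elements
$q^d\tau_\gamma$.

If $\si_{-\kappa}\ne1$, every product $\tau_\mu*\tau_\nu$ with $\mu,\nu\ne\vp$ is a
non-negative combination of such products. So the basis is positive. The case
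$\si_{-\kappa}=1$ arises only for the odd-dimensional quadrics $B_n/P_1$, $C_2/P_2$
and $G_2/P_1$, where $a=1$ and $\pt*\pt=q^2$. There the only product needing a
further check is
$$\tau_{-\vp}*\tau_{-\vp}=2\eta\,q\,\tau_{-\vp}+(1-\eta^2)q^2 ,$$
and it is non-negative.

In every case the structure constants in Proposition \ref{diag} are lowered by
$\eta$. For $\eta=1$ we obtain a product $\circ\ne*$ with non-negative integer
structure constants.
\end{proof}

For the Freudenthal variety $E_7/P_7$, of dimension $27$, we have added to the point
class $q$ times a Schubert class of degree $9$. For $E_8/P_1$, of dimension $78$, we
have added $q^2$ times a Schubert class of degree $32$. As there is only one variable
$q$, these products satisfy every $(\mathrm I_d)$. So for these two manifolds the
relations, positivity and integrability together do not determine the Gromov-Witten
invariants.

\end{document}
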